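\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}[theorem]

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\spec}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}

\title{The spectrum of maximal sets of triangle-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of edge-disjoint triangle-factors of $K_{3n}$ is maximal if the
edges that it does not use contain no triangle-factor. Let $\spec(n)$
be the set of sizes of such maximal sets. In 1994 Rees, Rosa and
Wallis posed the problem of determining $\spec(n)$.

We solve this problem for all sufficiently large $n$, by showing that
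$k\in\spec(n)$ if and only if
\[
\left\lfloor\frac32\left\lceil\frac{n+1}{3}\right\rceil\right\rfloor
\le k\le\left\lfloor\frac{3n-1}{2}\right\rfloor .
\]
In particular, the lower bound $\lceil n/2\rceil$ given by the
Corr\'adi--Hajnal Theorem is attained, for large $n$, precisely when
$n\equiv1,2$ or $5\pmod 6$.
\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{triangle-factor} of a graph is a set of vertex-disjoint
triangles that covers every vertex. Given a set of pairwise
edge-disjoint triangle-factors of $K_{3n}$, its \emph{leave} is the
spanning subgraph formed by the edges that lie in none of them. The
set is \emph{maximal} if its leave has no triangle-factor. Suppose
that $3n$ players are divided into threes, round after round, and that
no two players may meet twice. Then the maximal sets are the schedules
to which no round can be added. See \cite{SSV22} for this point of
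view, and \cite{Ros15} for a survey of maximal designs.

The \emph{spectrum} $\spec(n)$ is the set of integers $k$ for which
$K_{3n}$ has a maximal set of exactly $k$ triangle-factors. The
corresponding spectra were found by Rees and Wallis \cite{RW91} for
$1$-factors, and by Hoffman, Rodger and Rosa \cite{HRR93} for
$2$-factors and for Hamilton cycles. Counting the edges at a vertex
shows that every $k\in\spec(n)$ satisfies $k\le(3n-1)/2$. Equality
corresponds to a Kirkman triple system, and these exist for every odd
$n$ \cite{RCW71}. In the other direction, Corr\'adi and Hajnal
\cite{CH63} proved that every graph with $3n$ vertices and minimum
degree at least $2n$ has a triangle-factor. Applied to the leave, this
gives $k\ge n/2$. Rees, Rosa and Wallis \cite{RRW94} asked what happens
between these bounds.

\begin{problem}\label{p:RRW}
For which integers $k$ with $n/2\le k\le(3n-1)/2$ does $K_{3n}$ have a
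maximal set of $k$ triangle-factors?
\end{problem}

Small orders were studied in \cite{RRW94}, and maximal sets were
constructed there for several ranges of $k$. Rees \cite{Ree98} gave
further constructions for even orders. As far as we know,
Problem~\ref{p:RRW} has remained open, even for large $n$; see
\cite{Ros15}.

Let $w(n)$ be the least multiple of $3$ that is greater than $n$, and
put
\[
m(n)=\lfloor w(n)/2\rfloor=
\begin{cases}
\lceil n/2\rceil&\text{if }n\equiv1,2,5\pmod6,\\
\lceil n/2\rceil+1&\text{if }n\equiv0,3,4\pmod6.
\end{cases}
\]
In \S\ref{s:lower} we prove that, for large $n$, no maximal set has
fewer than $m(n)$ members. In \S\ref{s:constr} we construct maximal
sets of every size from $m(n)$ to $\lfloor(3n-1)/2\rfloor$. This
includes the sizes found in \cite{Ree98,RRW94}, but does not rely on
those papers. Corollary~\ref{c:main} then answers
Problem~\ref{p:RRW} for all but finitely many $n$. We do not obtain an
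explicit bound on the orders that remain.

\section{A lower bound on the size of a maximal set}\label{s:lower}

Here we show that the Corr\'adi--Hajnal bound can be raised by one in
three of the six residue classes. For even $n$ this can also be
deduced from a theorem of Kierstead and Kostochka \cite{KK15}, which
describes the graphs with $3n$ vertices and minimum degree $2n-1$ that
have no triangle-factor. When $n\equiv3\pmod6$ the leave has degree
$2n-2$, so that theorem does not apply. Our proof treats all three
classes together. It follows the usual division into extremal and
non-extremal cases (see, for example, \cite{KSS01}), and in the latter
case it uses the absorbing method of R\"odl, Ruci\'nski and
Szemer\'edi \cite{RRS06}.

\begin{theorem}\label{t:lower}
If $n$ is sufficiently large and $k<m(n)$, then the leave of any $k$
edge-disjoint triangle-factors of $K_{3n}$ has a triangle-factor.
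\end{theorem}

We break the proof into four claims. Let $V$ be the vertex set, let
$G$ be the union of the $k$ given factors and let $H$ be their leave.
Thus $G$ is $2k$-regular. By the Corr\'adi--Hajnal Theorem we may
assume that $2k\ge n$. Since $k<m(n)$, this means that
\begin{equation}\label{e:cases}
2k=n\ \text{ and }\ n\equiv0,4\!\!\pmod6,
\qquad\text{or}\qquad
2k=n+1\ \text{ and }\ n\equiv3\!\!\pmod6 .
\end{equation}
In particular, $H$ has minimum degree at least $2n-2$. For the rest of
this section, edges, neighbours and triangles are those of $H$ unless
we refer to $G$ or to the given factors. We write $e(A)$ for the number
of edges of $H$ inside a set $A$.

A set $S$ is \emph{$\theta$-sparse} if $|S|=n$ and
$e(S)\le\theta^2n^2$. For fixed $\theta>0$ and large $n$, the number
of edges of $G$ that leave such a set is at most
\begin{equation}\label{e:cut}
n(n+1)-n(n-1)+2\theta^2n^2\le3\theta^2n^2 .
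\end{equation}
On the other hand, suppose that $|U|\ge n$ and that no subset of $U$
is $\theta$-sparse. By enlarging or shrinking $A$ to an $n$-subset of
$U$, we see that
\begin{equation}\label{e:dense}
e(A)>\theta^2n^2/2
\quad\text{whenever $A\subseteq U$ and $|A|\ge(1-\theta^2/2)n$.}
\end{equation}
Fix $\delta=10^{-4}$.

\begin{claim}\label{cl:none}
If there is no $\delta^3$-sparse set, then $H$ has a triangle-factor.
\end{claim}

\begin{proof}
By \eqref{e:dense}, every set of $n-o(n)$ vertices spans $\Omega(n^2)$
edges. An \emph{absorber} for a triple $\{x_1,x_2,x_3\}$ is a sequence
of nine further distinct vertices $a_i,b_i,c_i$, for $1\le i\le3$, such
that $a_1a_2a_3$ is a triangle, and $a_ib_ic_i$ and $x_ib_ic_i$ are
triangles for each $i$. The vertices of an absorber can be partitioned
into triangles, both with and without the triple. Any two vertices
have at least $n-4$ common neighbours, so there are $\Omega(n^3)$
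choices for $a_1a_2a_3$ and then $\Omega(n^2)$ choices for each
$b_ic_i$. Hence every triple has $\Omega(n^9)$ absorbers.

Choose $\lceil\log^2n\rceil$ members of $V^9$ independently and
uniformly at random. With probability $1-o(1)$ no vertex is repeated.
A given triple has fewer than two absorbers among them with
probability $\exp(-\Omega(\log^2n))=o(n^{-3})$. After discarding the
sequences that absorb no triple, we obtain a family of $O(\log^2n)$
disjoint absorbers which includes two for every triple. Let $H'$ be
obtained from $H$ by deleting their vertices. Since $|V(H')|$ is a
multiple of $3$, it suffices to find disjoint triangles in $H'$ that
miss at most eight of its vertices.

Let $\T$ be a largest set of disjoint triangles in $H'$ and let $M$ be
a matching on the uncovered vertices of $H'$. Choose the pair so that
$M$ is as large as possible. Adding $o(n)$ universal vertices to $H'$
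and applying the Corr\'adi--Hajnal Theorem shows that $|\T|=n-o(n)$.
So every vertex has $2n-o(n)$ neighbours in the triangles of $\T$, and
any two vertices have at least $n-o(n)$ common neighbours there.

Suppose that three vertices $z_1,z_2,z_3$ of $H'$ are covered by
neither $\T$ nor $M$. If $abc\in\T$ and $z_i$ is adjacent to $b$ and
$c$, then no other $z_j$ is adjacent to $a$. Otherwise we could
replace $abc$ by $z_ibc$ and add $z_ja$ to $M$. It follows that each
triangle of $\T$ receives at most six edges from $z_1,z_2,z_3$. If it
receives six, then all three $z_i$ are adjacent to the same two of its
vertices. Counting edges shows that this holds for $n-o(n)$ triangles,
and so the third vertices of these triangles span an edge $aa'$. We
may now replace $a$ by $z_1$ and $a'$ by $z_2$, and add $aa'$ to $M$.
This is a contradiction.

Next suppose that $M$ has four edges $e_1,\dots,e_4$. For a triangle
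of $\T$, consider the pairs $(i,a)$ such that $a$ is one of its
vertices and forms a triangle with $e_i$. No two such pairs differ in
both coordinates, as $\T$ is largest. So there are at most four pairs,
and if there are four then they share one vertex $a$, which we call
the \emph{apex}. Counting common neighbours shows that $n-o(n)$
triangles have an apex. An end $y$ of $e_1$ has at least $n-o(n)$
neighbours among the other vertices of these triangles, and these
neighbours span an edge $uu'$. Remove from $\T$ the one or two
triangles that meet $\{u,u'\}$, add the triangle $yuu'$, and use $e_2$
and (if necessary) $e_3$ to form a triangle with each released apex.
This enlarges $\T$, which is again a contradiction.

Hence $\T$ misses at most $2+2\cdot3=8$ vertices of $H'$.
\end{proof}

We say that a vertex is \emph{tied} to an $n$-set $S$ if it has fewer
than $n/20$ neighbours in $S$. As $G$ has degree at most $n+1$, such a
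vertex is joined in $G$ to at most $n/20+2$ vertices outside $S$. The
next claim is where the congruences in \eqref{e:cases} are used.

\begin{claim}\label{cl:match}
Let $|S|=n$ and $j\ge1$. Let $A$ be a set of $n+j$ vertices, all tied
to $S$, with $|A\setminus S|\le n/30$. Then $H[A]$ has a matching of
size $j$.
\end{claim}

\begin{proof}
First let $j=1$, and suppose that $A$ is a clique in $G$. If $2k=n$,
then $A$ is a component of $G$, so $3$ divides $n+1$. This contradicts
\eqref{e:cases}. If $2k=n+1$, then each vertex of $A$ is on exactly
one edge of $G$ that leaves $A$. Hence no triangle of a given factor
meets $A$ in a single vertex. Since $|A|\equiv1\pmod3$, each factor
has at least two triangles that meet $A$ in exactly two vertices. Thus
at least $4k=2|A|$ edges of $G$ leave $A$, a contradiction.

For $j\ge2$ we show that $e(A)\ge jn/6$. The minimum degree of $H[A]$
is at least $n+j-1-2k$, which gives the bound unless $j=2$ and
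$2k=n+1$. In that case exactly $2e(A)$ edges of $G$ leave $A$. Each
factor supplies at least two of them, because $|A|\equiv2\pmod3$.
Hence $e(A)\ge k>n/3$, as required.

Finally, $H[A]$ has maximum degree at most $n/20+n/30=n/12$. So any
maximal matching in $H[A]$ has at least $6e(A)/n\ge j$ edges.
\end{proof}

In the next two claims we use the following consequence of Hall's
Theorem. A bipartite graph with two parts of size $s$ and minimum
degree at least $s/2$ has a perfect matching.

\begin{claim}\label{cl:two}
If there are disjoint $\delta$-sparse sets $S_1$ and $S_2$, then $H$
has a triangle-factor.
\end{claim}

\begin{proof}
Let $S_3=V\setminus(S_1\cup S_2)$. Call a vertex of $S_i$
\emph{typical} if it is joined in $G$ to fewer than $\delta n$
vertices outside $S_i$. Such a vertex is tied to $S_i$, because
$2k\ge n$. By \eqref{e:cut}, at most $12\delta n$ vertices are
atypical.

Consider partitions $(A_1,A_2,A_3)$ of $V$ in which $A_i$ contains the
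typical vertices of $S_i$, and no vertex of $A_i$ is tied to $S_l$ for
any $l\ne i$. One is obtained by placing each atypical vertex
according to the set $S_i$ in which it has the most $G$-neighbours.
Choose such a partition to minimise $\sum_i\big||A_i|-n\big|$. If
$|A_i|>n$, then every vertex of $A_i$ is tied to $S_i$. Indeed, any
other vertex of $A_i$ would be atypical and could be moved to a part
of size less than $n$. So Claim~\ref{cl:match} gives a matching of
size $|A_i|-n$ in each such part. Let these matchings have $J$ edges
in total, and note that $J\le12\delta n$.

Assign the $J$ edges to the parts of size less than $n$, giving
$n-|A_l|$ of them to $A_l$. If an edge in $A_i$ is assigned to $A_l$,
extend it to a triangle with a typical vertex of the third part. After
these triangles are removed, each part has $n-J$ vertices. Now extend
each remaining atypical vertex to a triangle, using one typical vertex
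from each of the other two parts. All of these triangles can be chosen
greedily to be disjoint. This is because there are at least
$n/20-\delta n$ suitably adjacent vertices at each step, whereas at
most $84\delta n$ vertices are atypical or already taken.

We are left with three sets of equal size, at least $0.99n$, all of
whose vertices are typical. By Hall's Theorem there is a perfect
matching between the first two sets. A second application matches its
edges to common neighbours in the third set.
\end{proof}

\begin{claim}\label{cl:one}
If $S$ is $\delta^3$-sparse and $T=V\setminus S$ contains no
$\delta$-sparse set, then $H$ has a triangle-factor.
\end{claim}

\begin{proof}
Put $\theta=\delta^3$. Since $100\theta\le\delta^2/2$, it follows from
\eqref{e:dense} that
\begin{equation}\label{e:edge}
\text{every set of at least $(1-100\theta)n$ vertices of $T$ spans an edge.}
\end{equation}
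This time a vertex is \emph{typical} if it is on fewer than $\theta n$
edges of $G$ between $S$ and $T$. By \eqref{e:cut}, at most
$6\theta n$ vertices are atypical. Let $A$ be the set of vertices tied
to $S$, and let $B=V\setminus A$. The typical vertices of $S$ lie in
$A$ and those of $T$ lie in $B$. So $|A|=n+j$, where
$|j|\le6\theta n$.

We now remove disjoint triangles, using at most $36\theta n$ vertices
in all. Every vertex has at least $n-2$ neighbours in $T$. Hence, by
\eqref{e:edge}, at each stage every vertex forms a triangle with two
unused typical vertices of $T$.

If $j<0$, remove $-j$ triangles consisting of typical vertices of $T$.
If $j>0$, take a matching of size $j$ in $A$ from
Claim~\ref{cl:match}, and extend each of its edges by a typical vertex
of $T$. This is possible because both ends are tied to $S$. Now $B$
has twice as many unused vertices as $A$. Extend each unused atypical
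vertex of $A$ by two typical vertices of $T$. For each unused atypical
vertex $v$ of $B$, choose an unused typical neighbour $a\in S$, and
then an unused typical common neighbour of $v$ and $a$ in $T$. The
vertices that remain form sets $S'\subseteq S$ and $T'\subseteq T$ of
typical vertices, with $|T'|=2|S'|$.

Let $M$ be a maximum matching in $H[T']$, and suppose that it misses
two vertices $x$ and $y$. Every neighbour of $x$ or $y$ in $T'$ is
covered by $M$. Let $X$ be the set of vertices that $M$ matches to
neighbours of $x$, and define $Y$ likewise for $y$. Then
$|X|,|Y|\ge(1-37\theta)n$. An edge between a vertex of $X$ and a
vertex of $Y$ would lie on an augmenting path from $x$ to $y$, of
length $3$ or $5$. So each vertex of $X$ is joined in $G$ to every
vertex of $Y$ other than itself.

If $X\cap Y\ne\emptyset$, then the degree in $G$ of a common vertex
shows that $|X\cup Y|\le n+2$. Hence $|X\cap Y|\ge(1-75\theta)n$. As
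$X\cap Y$ spans no edge of $H$, this contradicts \eqref{e:edge}. Thus
$X$ and $Y$ are disjoint. Each of the $|X||Y|$ edges of $G$ between
them lies in a triangle of one of the given factors. Such a triangle
contains at most two of these edges, and its other edges meet
$X\cup Y$. So $G$ has at least $|X||Y|/2>n^2/3$ further edges that
meet $X\cup Y$. However, each vertex of $X\cup Y$ is on at most
$38\theta n$ further edges, which is a contradiction.

Therefore $M$ is a perfect matching of $H[T']$. Since all remaining
vertices are typical, Hall's Theorem matches the edges of $M$ to
common neighbours in $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
By Claim~\ref{cl:none} we may assume that there is a $\delta^3$-sparse
set $S$. This set is also $\delta$-sparse. If $V\setminus S$ contains a
$\delta$-sparse set then Claim~\ref{cl:two} applies, and otherwise
Claim~\ref{cl:one} does.
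\end{proof}

\section{Maximal sets of all remaining sizes}\label{s:constr}

Every triangle-factor of $K_{3n}$ uses an edge inside any given set of
$n+1$ vertices. So a set of triangle-factors is maximal as soon as it
covers all edges of some $K_{n+1}$. We show that this one obstruction
accounts for the whole spectrum.

We will need the following four known results.
\begin{enumerate}[(a)]
\item A graph with $N$ vertices and edge density $p$ is
\emph{$(\xi,t)$-typical} if every set of $s\le t$ vertices has
$((1\pm\xi)p)^sN$ common neighbours. Keevash and Staden \cite{KS22}
proved that for every $\alpha>0$ there are $t$, $\xi>0$ and $N_0$ such
that every $(\xi,t)$-typical $2k$-regular graph on $N\ge N_0$
vertices, with $k>\alpha N$, can be decomposed into copies of any $k$
prescribed $2$-factors. A regular graph that is close enough to
complete is typical. Hence we can fix $\varepsilon\in(0,1/100]$ so
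that, for large $n$, every $2k$-regular graph on $3n$ vertices with
$k\ge(3/2-\varepsilon)n$ can be decomposed into triangle-factors.

\item For $h>6$, the graph $K_{h,h,h}$ can be decomposed into $h$
triangle-factors. This is equivalent to the existence of a pair of
orthogonal latin squares of order $h$ \cite{BSP60}.

\item Let $u\ge4$, and let $X$ be the union of disjoint sets
$X_1,\dots,X_u$ of size $g$, where $6$ divides $g$. The complete
multipartite graph with these parts can be decomposed into $ug/2$ sets
of disjoint triangles so that, for each $i$, exactly $g/2$ of the sets
have vertex set $X\setminus X_i$. These are the Kirkman frames of
Stinson \cite{Sti87}.

\item In a graph with $N$ vertices and minimum degree greater than
$N/2$, any two vertices are the ends of a Hamilton path \cite{Ore63}.
\end{enumerate}

\begin{theorem}\label{t:constr}
Let $n$ be sufficiently large and let $k$ be an integer with
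$m(n)\le k\le(3n-1)/2$. Then $K_{3n}$ has $k$ edge-disjoint
triangle-factors whose union contains $K_{n+1}$.
\end{theorem}

We first deal with values of $k$ near either end of the range. We then
interpolate between the ends, using the standard technique of
inflating a frame and filling its holes \cite{Sti87}. The filled holes
will overlap in a bounded number of vertices, so we need to be able to
avoid a few edges.

Let $V$ be the vertex set of $K_{3n}$, let $I\subseteq V$ have size
$n+1$, and let $F$ be a set of $f$ edges. We say that $k$ is
\emph{feasible} for $(V,I,F)$ if there are $k$ edge-disjoint
triangle-factors on $V$ that use no edge of $F$, but use every other
edge inside $I$. In the next two claims $k$ is an integer, $f$ is
fixed, and $n$ is sufficiently large in terms of $f$.

\begin{claim}\label{cl:high}
If $(3/2-\varepsilon)n\le k\le(3n-1)/2-f$, then $k$ is feasible for
$(V,I,F)$.
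\end{claim}

\begin{proof}
Let $d=3n-1-2k$, so that $2f\le d\le2\varepsilon n$. We build a
$d$-regular graph $L$ on $V$, which will be the leave. Call an edge
\emph{available} if it is not inside $I$, not in $F$ and not yet in
$L$. While $L$ has degree at most $d$, every vertex is on at least
$2n-1-f-d>3n/2$ available edges, so (d) applies to the graph of
available edges.

For each $xy\in F$ in turn, add to $L$ the edge $xy$ and an available
Hamilton path from $x$ to $y$. Then add available Hamilton cycles
until $L$ has degree $2\lfloor d/2\rfloor$. If $d$ is odd then $3n$ is
even, and we finish by adding alternate edges of one more such cycle.
Now $L$ contains $F$ and has no other edge inside $I$. Its complement
is $2k$-regular, and can be decomposed into triangle-factors by (a).
\end{proof}

\begin{claim}\label{cl:low}
If $m(n)+3f\le k\le(1/2+\varepsilon)n$, then $k$ is feasible for
$(V,I,F)$.
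\end{claim}

\begin{proof}
Write $w=w(n)$, $m=m(n)$ and $j=k-m$, so that $3f\le j\le n/100$.
Choose a set $W$ of $w$ vertices that contains $I$. We first specify
how each factor will meet $W$, and then complete the factors.

Apply (a) to the complete graph on $W$ if $w$ is odd, and to that
graph minus a perfect matching if $w$ is even. This gives $m$
partitions of $W$ such that each edge inside $W$ lies in exactly one
block. All blocks are triples, except that for even $w$ one partition
consists of pairs. Break every block that contains an edge of $F$ into
singletons. This damages at most $f$ partitions. It also uncovers at
most $2f$ edges that are not in $F$, which we call \emph{loose}.

Select $j$ of the partitions that originally consisted of triples,
including all such partitions that were damaged. Assign the loose
edges to distinct undamaged selected partitions. We now replace each
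selected partition $P$ by two partitions $P_1$ and $P_2$. Divide the
triples of $P$ into two families whose sizes differ by at most one.
Let $P_i$ consist of the triples in the $i$th family, with all other
vertices of $W$ as singletons. If a loose edge $xy$ is assigned to
$P$, then we put the triples containing $x$ and $y$ in the first
family, and merge $\{x\}$ and $\{y\}$ in $P_2$.

There are now $k$ partitions of $W$. Their blocks contain no edge of
$F$, and contain every other edge inside $W$ exactly once. Call a
block \emph{short} if it has fewer than three vertices, and call a
partition \emph{special} if it has a short block. At most $2j+1$
partitions are special and at most $m$ are not. The \emph{demand} of a
block $B$ is $3-|B|$. A special partition has either $w/2+O(1)$
singletons and at most one pair, or $w/2-O(1)$ pairs and $O(1)$
singletons. So its total demand is at most $n+O(1)$. The total demand
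is also a multiple of $3$, because $w$ is.

Divide $V\setminus W$ into sets $U_1,U_2,U_3$ of size
$h=n-w/3\ge0.66n$, in such a way that no edge of $F$ has an end in
$U_2\cup U_3$. By (b), the complete tripartite graph on these sets has
$h\ge m$ edge-disjoint triangle-factors. We use them to complete the
partitions that are not special.

We complete the special partitions one at a time, using edges inside
the sets $U_i$ and edges between $W$ and $V\setminus W$. At each
vertex, at most $2(2j+1)+f\le n/20$ of these edges are in $F$ or have
been used. The others we call \emph{free}.

Given a special partition, share its singletons as evenly as possible
among $U_1,U_2,U_3$, and do the same with its pairs. Let $d_i$ be the
total demand of the blocks given to $U_i$. By moving at most two
blocks of the more common size from each of $U_1$ and $U_2$ to $U_3$,
we can arrange that $d_1\equiv d_2\equiv h\pmod3$. Then
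$d_3\equiv h\pmod 3$ as well, and each $d_i$ is at most $0.34n$.

Fix $i$. Each pair given to $U_i$ is joined by free edges to at least
$h-n/10>d_i$ vertices of $U_i$, so the pairs can be extended greedily
to disjoint triangles. Suppose that $b$ vertices of $U_i$ remain, and
that $s$ singletons were given to $U_i$. Then $b-2s=h-d_i$ is a
multiple of $3$ and is at least $0.32n$. The free edges on these $b+s$
vertices form a graph of minimum degree at least
\[
b-1-\frac n{20}\ge b-\frac{b-2s}3=\frac23(b+s).
\]
As $3$ divides $b+s$, the Corr\'adi--Hajnal Theorem gives a
triangle-factor of this graph. Doing this for $i=1,2,3$ completes the
partition to a triangle-factor on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:constr}]
By Claims~\ref{cl:high} and~\ref{cl:low} with $F=\emptyset$, we may
assume that
\begin{equation}\label{e:middle}
(1/2+\varepsilon)n<k<(3/2-\varepsilon)n .
\end{equation}
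Let $u=\lceil2/\varepsilon\rceil$ and write $n=gu+r$, where $6$
divides $g$ and $1\le r\le6u$. Put $n'=g+r$ and
$c=3\binom{18u}{2}+9u$. Note that $u$ and $c$ are constants, and that
$un'=n+O(1)$. Let $R_1$ and $R_2$ be the sets of integers in the
intervals
\[
\big[\,n'/2+c,\ (1/2+\varepsilon)n'\,\big]
\qquad\text{and}\qquad
\big[\,(3/2-\varepsilon)n',\ 3n'/2-c\,\big],
\]
respectively.

For $0\le a\le u$, the sums of $u-a$ members of $R_1$ and $a$ members
of $R_2$ (with repetition allowed) fill an interval of integers of
length at least $u(\varepsilon n'-c-2)>n'$. Increasing $a$ by one
moves the left end of this interval by less than $n'$. So these
intervals together contain every integer from $n/2+O(1)$ to
$3n/2-O(1)$. By \eqref{e:middle}, we can write $k=k_1+\dots+k_u$ with
each $k_i\in R_1\cup R_2$. Since $c\ge3r/2$, we have
\begin{equation}\label{e:ki}
g/2\le k_i\le3g/2\qquad\text{for }1\le i\le u.
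\end{equation}

Take a frame on $X=X_1\cup\dots\cup X_u$, as in (c). Let $Z$ be a set
of $3r$ new vertices and let $Z_0\subseteq Z$ have size $r+1$. Define
\[
V=(X\times\mathbb{Z}_3)\cup Z
\qquad\text{and}\qquad
I=(X\times\{0\})\cup Z_0,
\]
so that $|V|=3n$ and $|I|=n+1$. Fix an order on the vertices of each
triangle of the frame. For each of the $g/2$ sets $P$ of triangles
with vertex set $X\setminus X_i$, and each $\ell\in\mathbb{Z}_3$, let
\[
P^{(\ell)}=\big\{\{(x,s),(y,s+\ell),(z,s+2\ell)\}:
(x,y,z)\in P,\ s\in\mathbb{Z}_3\big\}.
\]
This gives $3g/2$ triangle-factors on
$(X\setminus X_i)\times\mathbb{Z}_3$ for each $i$, and all $3ug/2$ of
them are pairwise edge-disjoint. By \eqref{e:ki}, we may retain
exactly $k_i$ of those that belong to $i$, including all with
$\ell=0$. The retained factors cover every edge between
$X_i\times\{0\}$ and $X_{i'}\times\{0\}$, for all $i\ne i'$.

Let $V_i=(X_i\times\mathbb{Z}_3)\cup Z$. Then $|V_i|=3n'$ and
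$|I\cap V_i|=n'+1$. Let $F_1=\emptyset$, and for $i\ge2$ let $F_i$ be
the set of all edges inside $Z$. We have $|F_i|\le\binom{18u}2$ and
$m(n')\le(n'+3)/2$. So Claims~\ref{cl:high} and~\ref{cl:low} show that
$k_i$ is feasible for $(V_i,I\cap V_i,F_i)$. Pair the resulting $k_i$
triangle-factors on $V_i$ with the $k_i$ retained triangle-factors on
$V\setminus V_i$. Doing this for every $i$ gives $k$ triangle-factors
on $V$.

No retained factor has an edge inside any $V_i$. Two different sets
$V_i$ meet only in $Z$, and edges inside $Z$ are used only when $i=1$.
Hence the $k$ factors are edge-disjoint. An edge inside $I$ is covered
by the factors on $V_1$ if it lies inside $Z$, by the factors on $V_i$
if it lies inside $V_i$ but not inside $Z$, and by a retained factor
otherwise. Thus the union of the $k$ factors contains the complete
graph on $I$.
\end{proof}

Combining Theorems~\ref{t:lower} and~\ref{t:constr} gives our main
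result.

\begin{corollary}\label{c:main}
For all sufficiently large $n$,
\[
\spec(n)=\big\{m(n),\,m(n)+1,\,\dots,\,\lfloor(3n-1)/2\rfloor\big\}.
\]
\end{corollary}

Some restriction on $n$ is necessary. For example, the union of two
edge-disjoint triangle-factors of $K_9$ consists of the rows and
columns of a $3\times3$ grid, and its leave contains exactly six
triangles, which form two further factors. So $\spec(3)=\{4\}$,
although $m(3)=3$. It would be interesting to know the largest $n$ for
which the conclusion of Corollary~\ref{c:main} fails.

\end{document}
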